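\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\bP{\mathbb{P}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\bRR{\mathbf{R}}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}
\def\eps{\varepsilon}
\def\wl{\prec^{w(\log)}}
\def\s{\,\sigma\,}
\def\up{\uparrow}
\def\dn{\downarrow}

\begin{document}
\baselineskip=15pt

\title{Jensen inequalities and log-supermajorization for geometrically convex operator means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bourin and Hiai proved a Jensen--Minkowski inequality for doubly concave functions,
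derived anti-norms and averages of weighted geometric means. We show that it holds for a
Kubo--Ando mean if and only if the representing function is geometrically convex, and we
deduce it from a stronger log-supermajorization. This answers their question, and we also
prove their conjecture on the eigenvalues of an operator mean. The same condition
characterizes the means satisfying the Ando--Hiai inequality in log-supermajorization form.
For several matrices, the anti-norm inequality holds exactly when Minkowski's
determinantal inequality does.
\end{abstract}

\section{Introduction}

Minkowski's inequality $\det^{1/n}(A+B)\ge\det^{1/n}A+\det^{1/n}B$, on the cone $\bM_n^+$ of
positive semi-definite matrices, has extensions in which the sum becomes an operator mean,
the determinant becomes an anti-norm, and a concave function is inserted. The main theorem
of Bourin and Hiai \cite[Theorem 4.7]{BH} makes the three changes at once:
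\begin{equation}\label{F-1.1}
\|f(A\s B)\|_!\ge\|f(A)\|_!\s\|f(B)\|_!.
\end{equation}
Here $A,B$ belong to $\bM_n\{\Omega\}$, the Hermitian matrices with spectra in an interval
$\Omega\subset[0,\infty)$. The function $f$ is {\it doubly concave} on $\Omega$: it is
continuous, non-negative, concave, and $f(\sqrt{xy})\ge\sqrt{f(x)f(y)}$. It need not be
monotone. The functional is a {\it derived anti-norm}: $\|A\|_!=\|A^{-p}\|^{-1/p}$ for a
symmetric norm and some $p>0$, with the value $0$ at singular matrices. Finally, $\sigma$ is a
{\it geodesic mean}, that is, an average of the weighted geometric means $\#_\alpha$.

Which operator means satisfy \eqref{F-1.1}? On the positive definite cone $\bP_n$, a
Kubo--Ando mean \cite{KA} is given by $A\s B=A^{1/2}h(A^{-1/2}BA^{-1/2})A^{1/2}$, with $h$
non-negative, operator monotone and $h(1)=1$. We call $\sigma$ {\it geometrically convex} if
$$
H(u):=\log h(e^u)
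$$
is convex. Geodesic means have this property, but form a much smaller class. For instance,
for $0<p<1$ the mean $\sigma_p$ with $h(x)=((1+x^p)/2)^{1/p}$ is geometrically convex, and it
is geodesic only when $1/p$ is an integer \cite[Example 3.11]{BH}. Bourin and Hiai asked
whether \eqref{F-1.1} holds for all geometrically convex means. For these means they also
conjectured \cite[Remark 3.8]{BH} that
\begin{equation}\label{F-1.2}
A^\dn\s B^\up\wl A\s B\wl A^\dn\s B^\dn,
\end{equation}
and they left open the description of all means satisfying \eqref{F-1.2}. In this formula
$A^\up$ and $A^\dn$ are the diagonal matrices with entries
$\lambda_1^\up(A)\le\dots\le\lambda_n^\up(A)$ and
$\lambda_1^\dn(A)\ge\dots\ge\lambda_n^\dn(A)$, the eigenvalues of $A$. The
log-supermajorization $A\wl B$ stands for
$$
\delta_k(A)\ge\delta_k(B)\quad(1\le k\le n),\qquad\text{where}\quad
\delta_k(A):=\prod_{j=1}^k\lambda_j^\up(A).
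$$
The following theorem settles these questions.

\begin{theorem}\label{T-1.1}
For a Kubo--Ando mean $\sigma$ the following conditions are equivalent. Each inequality is
required for all $n$, all doubly concave $f$, and all $A,B\in\bP_n$ for which it is defined.
\begin{itemize}
\item[\rm(i)] $\sigma$ is geometrically convex;
\item[\rm(ii)] \eqref{F-1.1} holds for all derived anti-norms;
\item[\rm(iii)] $f(A\s B)\wl f(A)^\dn\s f(B)^\dn$;
\item[\rm(iv)] $A\s B\wl A^\dn\s B^\dn$;
\item[\rm(v)] $A^\dn\s B^\up\wl A\s B$;
\item[\rm(vi)] $\det f(A\s B)\ge\det\bigl(f(A)\s f(B)\bigr)$;
\item[\rm(vii)] $A^p\s B^p\wl(A\s B)^p$ for all $p\ge1$.
\end{itemize}
\end{theorem}

Section 2 proves the determinantal inequality (vi). The idea is to write $f$ as a geometric
average of functions whose tangent lines satisfy an operator Jensen inequality for every
mean. In Section 3 we pass from determinants to the majorizations (iii)--(v). Section 4
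deduces \eqref{F-1.1} and shows that the assumptions on the mean, the function and the
anti-norm are all necessary. Section 5 determines the means of several matrices for which
\eqref{F-1.1} holds, extending the first part of \cite[Theorem 5.5]{BH}. Section 6 is devoted
to (vii).

The closest earlier result is due to Tomamichel \cite{To}. Solving a problem of Hiai and Lim
\cite{HL}, he proved (iv) for the Lim--P\'alfia power means of any number of matrices, hence
for $\sigma_p$. He combined a determinant bound with a Schur complement onto a spectral
subspace, and Lemma \ref{L-3.3} below is a two-sided version of that second step. His theorem
is strengthened in two ways, in Theorems \ref{T-5.3} and \ref{T-6.2}. Zhou \cite{Zh} obtained
multiplicative Horn inequalities for geodesic means by compressing to subspaces in Schubert
varieties. Hiai and Lim \cite[Proposition 7.9]{HL} proved Minkowski's determinantal inequality
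for a large family of multivariable means. For $\#_\alpha$, (vii) is the theorem of Ando and
Hiai \cite{AH}. For general means, Wada \cite{W1} characterized the case $k=1$ of (vii); see
also \cite{HSW1,HSW2}.

We shall use three known majorizations. For $A,B\in\bP_n$, let $\ell(A,B)$ be the vector of
the logarithms of the eigenvalues of $A^{-1}B$, in decreasing order. Recall that $x\prec y$
implies $\sum\varphi(x_j)\le\sum\varphi(y_j)$ for every convex $\varphi$.

\begin{theorem}\label{T-1.2}
For positive definite matrices and $p\ge1$,
\begin{gather}
\ell(A^\dn,B^\dn)\prec\ell(A,B)\prec\ell(A^\dn,B^\up),\label{F-1.3}\\
p\,\ell(A,B)\prec\ell(A^p,B^p),\label{F-1.4}\\
\ell(A_0\#A_1,B_0\#B_1)\prec\tfrac12\bigl(\ell(A_0,B_0)+\ell(A_1,B_1)\bigr).\label{F-1.5}
\end{gather}
\end{theorem}

The relations \eqref{F-1.3} are those of Gel'fand--Naimark and Horn \cite[Chapter III]{Bh}, and
\eqref{F-1.4} is Araki's \cite{Ar}. The relation \eqref{F-1.5} expresses the convexity of the
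invariant Finsler metrics on $\bP_n$ (cf.\ \cite{Bh2}). Indeed, $B_i\le\beta_iA_i$ gives
$B_0\#B_1\le\sqrt{\beta_0\beta_1}\,A_0\#A_1$, which is the inequality for the first
coordinates. Antisymmetric tensor powers give the other partial sums, and determinants give
equality of the total sums.

\section{Jensen inequalities for determinants}

It is convenient to allow several variables from the start. Operations on a tuple
$\bA=(A_1,\dots,A_m)$ act on each entry. An {\it $m$-variable operator mean} is a family of maps
$M:\bP_n^m\to\bP_n$, $n\ge1$, such that
\begin{itemize}
\item[1.] $M$ is monotone in each variable,
\item[2.] $M(X^*\bA X)=X^*M(\bA)X$ for every invertible $X$,
\item[3.] $M(\bA\oplus\bB)=M(\bA)\oplus M(\bB)$ and $M(I,\dots,I)=I$.
\end{itemize}
Kubo--Ando means are examples. Such an $M$ is homogeneous and monotone, hence continuous. We
extend it to singular matrices by $M(\bA):=\lim_{\eps\searrow0}M(\bA+\eps I)$. It then maps
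$\bM_n\{\Omega\}^m$ into $\bM_n\{\Omega\}$.

For an injective $n\times k$ matrix $V$ and $A\in\bP_n$, put $S_V(A):=(V^*A^{-1}V)^{-1}$. The
next facts are standard for two variables \cite{An,KA}.

\begin{lemma}\label{L-2.1}
Every operator mean satisfies, for $\bA,\bB\in\bP_n^m$,
$$
V^*M(\bA)V\le M(V^*\bA V),\qquad M(S_V(\bA))\le S_V(M(\bA)),
$$
and $M(\bA)+M(\bB)\le M(\bA+\bB)$.
\end{lemma}

\begin{proof}
After a congruence, $V^*AV$ is the corner $A_{11}$ of a $2\times2$ block matrix. Since
$A\le(1+\eps)A_{11}\oplus(1+\eps^{-1})A_{22}$, we get $M(\bA)_{11}\le(1+\eps)M(\bA_{11})$ for all
$\eps>0$. This is the first inequality. Applying it to the mean $\bA\mapsto M(\bA^{-1})^{-1}$
and inverting gives the second. Applying it to $\bA\oplus\bB$ and $V=\binom{I}{I}$ gives the
third.
\end{proof}

We say that $M$ is {\it det-convex} if, for all $n$ and $\bA,\bB\in\bP_n^m$,
$$
\det M(A_1\#B_1,\dots,A_m\#B_m)\le\sqrt{\det M(\bA)\,\det M(\bB)}.
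$$

\begin{theorem}\label{T-2.2}
Let $M$ be det-convex, let $f$ be doubly concave on $\Omega$, and let
$\bA\in\bM_n\{\Omega\}^m$. Then
$$
\det f(M(\bA))\ge\det M(f(\bA)).
$$
\end{theorem}

The theorem applies to every geometrically convex Kubo--Ando mean, by the next proposition.
For the arithmetic mean, the bounds \eqref{F-2.1} are Fiedler's \cite{Fi}.

\begin{prop}\label{P-2.3}
A geometrically convex mean $\sigma$ is det-convex, and for $A,B\in\bP_n$,
\begin{equation}\label{F-2.1}
\det(A^\dn\s B^\dn)\le\det(A\s B)\le\det(A^\dn\s B^\up).
\end{equation}
\end{prop}

\begin{proof}
Every Kubo--Ando mean satisfies
\begin{equation}\label{F-2.2}
\log\det(A\s B)=\log\det A+\sum_{j=1}^nH(\ell_j(A,B)).
\end{equation}
As $H$ is convex, \eqref{F-1.3} gives \eqref{F-2.1}. Det-convexity follows in the same way from
\eqref{F-1.5} and $\det(A_0\#A_1)=\sqrt{\det A_0\det A_1}$.
\end{proof}

\begin{remark}\label{R-2.4}
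In each Jensen type inequality of this paper, the larger side is a continuous function of
$f(M(\bA))$, and the smaller side is a monotone, homogeneous function of $f(\bA)$. The cases
where $f\equiv0$ or $\Omega$ is a point are trivial. Otherwise $f>0$ in the interior of
$\Omega$. Take an interior point $t_*$ and put $\bA_\eps:=(1-\eps)\bA+\eps t_*I$. As
$\eps\searrow0$ we have $M(\bA_\eps)\to M(\bA)$, while $f(\bA_\eps)\ge(1-\eps)f(\bA)$ by
concavity. So in the proofs we may assume that all spectra lie in a compact subinterval of the
interior of $\Omega$. All the matrices involved are then invertible.
\end{remark}

The proof of Theorem \ref{T-2.2} rests on a decomposition of $f$ which does not depend on the
mean.

\begin{lemma}\label{L-2.5}
Let $f>0$ be doubly concave on an open interval $\Omega$. There are functions $f_s>0$ on
$\Omega$, $0<s<1$, such that $s\mapsto\log f_s(t)$ is bounded and monotone for each $t$,
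\begin{equation}\label{F-2.3}
\log f(t)=\int_0^1\log f_s(t)\,ds,
\end{equation}
and, for every operator mean $M$ and every $\bA\in\bM_n\{\Omega\}^m$,
\begin{equation}\label{F-2.4}
\det f_s(M(\bA))\ge\det M(f_s(\bA)).
\end{equation}
\end{lemma}

\begin{proof}
The function $F(u):=\log f(e^u)$ is concave. Let $F'$ be its right derivative. Put
$$
\theta_s(y):=\begin{cases}y&\text{if $y\le0$ or $y\ge1$},\\0&\text{if $0<y\le s$},\\
1&\text{if $s<y<1$}.\end{cases}
$$
Then $\theta_s$ is non-decreasing and $\int_0^1\theta_s(y)\,ds=y$. Fix $u_0\in\log\Omega$ and define
$$
F_s(u):=F(u_0)+\int_{u_0}^u\theta_s(F'(v))\,dv,\qquad f_s(t):=\exp F_s(\log t).
$$
For fixed $u$, $F_s(u)$ is bounded and monotone in $s$, and \eqref{F-2.3} follows from Fubini's
theorem.

We check that $f_s$ is concave. The conditions $F'\ge1$, $s<F'<1$, $0<F'\le s$ and $F'\le0$
cut $\Omega$ into at most four consecutive intervals. On them $f_s(t)$ is a positive multiple
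of $f(t)$, $t$, $1$ and $f(t)$ respectively, so it is concave on each. Since $F_s$ is concave,
the derivative of $f_s$ cannot jump upwards at a junction.

Let $c\in\Omega$, and let $y$ be the right derivative of $F_s$ at $\log c$. It is a limit of
values of $\theta_s$, so $y\le0$ or $y\ge1$. The tangent
$$
g(t):=f_s(c)\,(1-y+yt/c)
$$
satisfies $g\ge f_s>0$ on $\Omega$ and $g(c)=f_s(c)$. If $y\le0$, then $g(t)+\beta t=\gamma$ with
constants $\beta,\gamma\ge0$, and the superadditivity in Lemma \ref{L-2.1} gives
$M(g(\bA))+\beta M(\bA)\le\gamma I$. If $y\ge1$, then $g(t)+\gamma=\beta t$ with
$\beta,\gamma\ge0$, and we get $M(g(\bA))+\gamma I\le\beta M(\bA)$. In both cases
$$
M(f_s(\bA))\le M(g(\bA))\le g(M(\bA)).
$$
Thus $\langle e,M(f_s(\bA))e\rangle\le f_s(c)$ whenever $e$ is a unit eigenvector of $M(\bA)$ with
eigenvalue $c$. Hadamard's determinant inequality in an eigenbasis of $M(\bA)$ yields
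\eqref{F-2.4}.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-2.2}.}\enspace
By Remark \ref{R-2.4} we may take $\Omega$ open and $f>0$. Consider
$$
\Psi(X_1,\dots,X_m):=\log\det M(e^{X_1},\dots,e^{X_m}),
$$
where $X_i$ runs over the vector space of real functions of $A_i$. In that space
$e^{X}\#e^{Y}=e^{(X+Y)/2}$. Hence the continuous function $\Psi$ is midpoint convex, and so
convex. By Lemma \ref{L-2.5} and the scalar Jensen inequality,
\begin{align*}
\log\det M(f(\bA))&=\Psi\Bigl(\int_0^1\log f_s(\bA)\,ds\Bigr)\le\int_0^1\log\det M(f_s(\bA))\,ds\\
&\le\int_0^1\log\det f_s(M(\bA))\,ds=\log\det f(M(\bA)).
\end{align*}
This is the required inequality.\qed

\section{Minkowski type majorizations}

The determinantal inequalities of Section 2 hold in every dimension. We now use this to
control all the products $\delta_k$.

\begin{theorem}\label{T-3.1}
Let $\sigma$ be geometrically convex, let $f$ be doubly concave on $\Omega$, and let
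$A,B\in\bM_n\{\Omega\}$. Then
$$
f(A\s B)\wl f(A)^\dn\s f(B)^\dn.
$$
\end{theorem}

The choice $f(t)=t$ gives one half of the conjecture \eqref{F-1.2}. The next theorem adds the
other half and the converse.

\begin{theorem}\label{T-3.2}
If $\sigma$ is geometrically convex, both relations in \eqref{F-1.2} hold for all
$A,B\in\bM_n^+$. Conversely, if one of the two relations holds for all diagonal $A,B\in\bP_2$,
then $\sigma$ is geometrically convex.
\end{theorem}

When $f$ is not monotone, the small eigenvalues of $f(A\s B)$ come from both ends of the
spectrum of $A\s B$. We treat the lower end by a Schur complement, as in \cite{To}, and the
upper end by a compression. Splitting at the extremum of $f$ is a familiar step for the
arithmetic mean \cite{BL,Zh}.

\begin{lemma}\label{L-3.3}
Let $M$ be any operator mean, let $f>0$ be continuous and concave on
$\Omega=[a,b]\subset(0,\infty)$, and let $\bA\in\bM_n\{\Omega\}^m$. For each $k\le n$ there is
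$\bA'\in\bM_k\{\Omega\}^m$ such that
\begin{gather}
\delta_k\bigl(f(M(\bA))\bigr)\ge\det f(M(\bA')),\label{F-3.1}\\
\lambda_j^\up(f(A_i'))\ge\lambda_j^\up(f(A_i)),\qquad 1\le i\le m,\ 1\le j\le k.\label{F-3.2}
\end{gather}
\end{lemma}

\begin{proof}
Let $f$ attain its maximum at $t_0$, and put $C:=M(\bA)$. Choose $k$ orthonormal eigenvectors of
$C$ which give the $k$ smallest eigenvalues of $f(C)$. Let $V$ be the isometry whose columns are
those of them with $C$-eigenvalue at most $t_0$, and let $W$ be the isometry formed by the
others. Using the functional calculus, define
$$
A_i^-:=\min\{S_V(A_i),t_0\},\qquad A_i^+:=\max\{W^*A_iW,t_0\},\qquad A_i':=A_i^-\oplus A_i^+,
$$
omitting a summand of size zero. The range of $V$ reduces $C$, so $S_V(C)=V^*CV$. Lemma
\ref{L-2.1} gives
$$
aI\le M(\bA^-)\le V^*CV\le t_0I,\qquad t_0I\le W^*CW\le M(\bA^+)\le bI.
$$
Now $f$ is non-decreasing on $[a,t_0]$ and non-increasing on $[t_0,b]$. By Weyl's monotonicity
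principle,
$$
\det f(M(\bA^-))\,\det f(M(\bA^+))\le\det f(V^*CV)\,\det f(W^*CW)=\delta_k(f(C)),
$$
which is \eqref{F-3.1}.

For \eqref{F-3.2} we show that, for every real $y$, $f(A_i')$ has at most as many eigenvalues in
$(-\infty,y]$ as $f(A_i)$. This is clear if $y\ge f(t_0)$. Otherwise the set $\{f\le y\}$ is the
union of two intervals $J_-=[a,c]$ and $J_+=[d,b]$, possibly empty, with $c<t_0<d$. The
eigenvalues of $A_i'$ in $J_-$ are those of $S_V(A_i)$ in $J_-$, and its eigenvalues in $J_+$ are
those of $W^*A_iW$ in $J_+$. Cauchy interlacing for $A_i^{-1}$ and for $A_i$ gives
$$
\lambda_j^\up(S_V(A_i))\ge\lambda_j^\up(A_i),\qquad\lambda_j^\dn(W^*A_iW)\le\lambda_j^\dn(A_i).
$$
So each of $J_-$, $J_+$ contains at most as many eigenvalues of $A_i'$ as of $A_i$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-3.1}.}\enspace
We prove the following more general statement. If $M$ is det-convex and
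$\det M(\bB)\ge\det M(\bB^\dn)$ for all positive definite tuples $\bB$ of all sizes, then
\begin{equation}\label{F-3.3}
f(M(\bA))\wl M(f(\bA)^\dn).
\end{equation}
By Proposition \ref{P-2.3}, $\sigma$ satisfies these assumptions. Make the reduction of Remark
\ref{R-2.4}, fix $k$, and take $\bA'$ from Lemma \ref{L-3.3}. With Theorem \ref{T-2.2} we obtain
\begin{align*}
\delta_k\bigl(f(M(\bA))\bigr)&\ge\det f(M(\bA'))\ge\det M(f(\bA'))\ge\det M(f(\bA')^\dn)\\
&\ge\prod_{j=1}^kM\bigl(\lambda_j^\up(f(A_1)),\dots,\lambda_j^\up(f(A_m))\bigr).
\end{align*}
Since $M$ is monotone, the last product is $\delta_k(M(f(\bA)^\dn))$.\qed

\bigskip\noindent
{\it Proof of Theorem \ref{T-3.2}.}\enspace
Let $\sigma$ be geometrically convex. It remains to prove the first relation in \eqref{F-1.2},
and by continuity from above we may take $A,B\in\bP_n$. Write $a_j:=\lambda_j^\up(A)$ and
$b_j:=\lambda_j^\dn(B)$. The eigenvalues of $A^\dn\s B^\up$ are the numbers $a_j\s b_j$, so we
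must show that
\begin{equation}\label{F-3.4}
\delta_k(A\s B)\le\prod_{r=1}^ka_{j_r}\s b_{j_r}\qquad\text{whenever }j_1<\dots<j_k.
\end{equation}

We choose a subspace as in Wielandt's minimax principle \cite[Section III.3]{Bh}. Fix ordered
orthonormal eigenbases of $A$ and $B$. Let $\mathcal A_j$ be the span of the eigenvectors of $A$
for $a_1,\dots,a_j$, and let $\mathcal B_j$ be the span of the eigenvectors of $B$ for
$b_j,\dots,b_n$. The conditions $\mathcal A_j\cap U\mathcal B_{j+1}=\{0\}$, $1\le j<n$, hold for a
dense set of unitaries $U$. By continuity we may assume that they hold for $U=I$. A dimension
count gives a non-zero $x_j\in\mathcal A_j\cap\mathcal B_j$. As $x_j\notin\mathcal A_{j-1}$, these
vectors are linearly independent.

Let $V$ be an isometry onto the span of $x_{j_1},\dots,x_{j_k}$. The first $r$ of these vectors
lie in $\mathcal A_{j_r}$, and the last $k+1-r$ lie in $\mathcal B_{j_r}$. The minimax principle
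gives $\lambda_r^\up(V^*AV)\le a_{j_r}$ and $\lambda_r^\dn(V^*BV)\le b_{j_r}$. By interlacing,
Lemma \ref{L-2.1} and \eqref{F-2.1},
\begin{align*}
\delta_k(A\s B)\le\det V^*(A\s B)V&\le\det\bigl((V^*AV)\s(V^*BV)\bigr)\\
&\le\prod_{r=1}^k\lambda_r^\up(V^*AV)\s\lambda_r^\dn(V^*BV),
\end{align*}
and \eqref{F-3.4} follows.

For the converse let $x>0$, $r\ge1$, $A=\diag(r,1)$ and $B=\diag(x,xr)$. The first relation for
the pair $(A,xA)$ and the second for the pair $(A,B)$ both give, at $k=2$,
$$
h(x/r)\,h(xr)\ge h(x)^2.
$$
So $H$ is midpoint convex, hence convex.\qed

\section{Anti-norms and geometrically convex means}

A {\it symmetric anti-norm} on $\bM_n^+$ is a non-negative, continuous, positively homogeneous,
unitarily invariant and superadditive functional \cite{BH}. We call it {\it geometrically
concave} if
$$
\|A\#B\|_!\ge\sqrt{\|A\|_!\,\|B\|_!}\qquad\text{for all diagonal }A,B\in\bP_n.
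$$
Derived anti-norms have this property \cite[Lemma 4.11]{BH}. So do the anti-norms
$\Delta_k:=\delta_k^{1/k}$, which are limits of derived ones \cite[Example 4.5]{BH}.

\begin{theorem}\label{T-4.1}
Let $\sigma$ be geometrically convex, let $f$ be doubly concave on $\Omega$, and let
$A,B\in\bM_n\{\Omega\}$. For every geometrically concave anti-norm,
$$
\|f(A\s B)\|_!\ge\|f(A)\|_!\s\|f(B)\|_!.
$$
\end{theorem}

In particular, \eqref{F-1.1} holds for all the means $\sigma_p$, $0<p\le1$, the case singled out
in \cite[Section 4]{BH}. The choice $\|\cdot\|_!=\Delta_k$, $f(t)=t$ answers the first question
in \cite[Remark 3.4]{BH}. The second question there follows from it by taking inverses.

\begin{remark}\label{R-4.2}
Each of the three assumptions is necessary.
\begin{itemize}
\item[1.] Suppose that $\sigma$ satisfies \eqref{F-1.1} for $f(t)=t$ and all derived anti-norms on
$\bM_2^+$. Since $(\frac1n\Tr A^{-p})^{-1/p}\to\det^{1/n}A$ as $p\searrow0$, it does so for
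$\det^{1/2}$. Taking $A=I$ and $B=\diag(x,y)$ gives $\sqrt{h(x)h(y)}\ge h(\sqrt{xy})$. So $\sigma$
is geometrically convex.
\item[2.] For $n=1$, the arithmetic and geometric means force a continuous $f\ge0$ to be doubly
concave.
\item[3.] For $f(t)=t$, the geometric mean forces the anti-norm to be geometrically concave.
\end{itemize}
\end{remark}

The step from the $\Delta_k$ to general anti-norms is contained in the next lemma. For an
operator mean $M$, put $\mu(u):=\log M(e^{u_1},\dots,e^{u_m})$ for $u\in\mathbb R^m$.

\begin{lemma}\label{L-4.3}
Suppose that $\mu$ is convex, and let $C,B_1,\dots,B_m\in\bP_n$ satisfy
$$
\Delta_k(C)\ge M(\Delta_k(B_1),\dots,\Delta_k(B_m)),\qquad1\le k\le n.
$$
Then $\|C\|_!\ge M(\|B_1\|_!,\dots,\|B_m\|_!)$ for every geometrically concave anti-norm.
\end{lemma}

\begin{proof}
We may assume that the anti-norm is not identically zero. It is then positive on $\bP_n$, and
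$x\mapsto\log\|\diag(e^{x_1},\dots,e^{x_n})\|_!$ is concave, symmetric and non-decreasing. Such a
function takes a larger value at $x$ than at $y$ when $x$ is supermajorized by $y$. Hence $C\wl D$
implies $\|C\|_!\ge\|D\|_!$ for $D\in\bP_n$.

Let $w$ be a subgradient of $\mu$ at the point $(\log\|B_i\|_!)_i$. Since $M$ is monotone and
homogeneous, $w$ is a probability vector. So there is $c>0$ with
$$
M(x_1,\dots,x_m)\ge c\prod_ix_i^{w_i}\qquad(x_i>0),
$$
and equality holds at $x_i=\|B_i\|_!$. Put $D:=c\prod_i(B_i^\dn)^{w_i}$. The hypothesis gives
$\Delta_k(C)\ge c\prod_i\Delta_k(B_i)^{w_i}=\Delta_k(D)$ for all $k$. Therefore
$$
\|C\|_!\ge\|D\|_!\ge c\prod_i\|B_i\|_!^{w_i}=M(\|B_1\|_!,\dots,\|B_m\|_!),
$$
the second inequality being geometric concavity.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-4.1}.}\enspace
Make the reduction of Remark \ref{R-2.4}. Here $\mu(u,v)=u+H(v-u)$ is convex. By Theorem
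\ref{T-3.1} and this convexity,
\begin{align*}
\log\Delta_k(f(A\s B))&\ge\frac1k\sum_{j=1}^k
\mu\bigl(\log\lambda_j^\up(f(A)),\log\lambda_j^\up(f(B))\bigr)\\
&\ge\log\bigl(\Delta_k(f(A))\s\Delta_k(f(B))\bigr).
\end{align*}
Lemma \ref{L-4.3} completes the proof.\qed

\section{Means of several matrices}

A mean of three or more matrices is not determined by its values on scalars. The role of
geometric convexity is then played by Minkowski's inequality
\begin{equation}\label{F-5.1}
{\det}^{1/n}M(\bA)\ge M({\det}^{1/n}A_1,\dots,{\det}^{1/n}A_m).
\end{equation}

\begin{theorem}\label{T-5.1}
For an $m$-variable operator mean $M$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] \eqref{F-5.1} holds for all $n$ and all $\bA\in\bP_n^m$;
\item[\rm(b)] for all $n$, all doubly concave $f$ on $\Omega$, all $\bA\in\bM_n\{\Omega\}^m$ and all
geometrically concave anti-norms,
$$
\|f(M(\bA))\|_!\ge M(\|f(A_1)\|_!,\dots,\|f(A_m)\|_!);
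$$
\item[\rm(c)] the inequality in {\rm(b)} holds for $f(t)=t$ and all derived anti-norms.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by the limit in Remark \ref{R-4.2}. Assume (a). On
diagonal $2\times2$ matrices it says that $\mu$ is midpoint convex, so $\mu$ is convex. Make the
reduction of Remark \ref{R-2.4}. For a tuple $\bB\in\bM_k\{\Omega\}^m$ with spectra in the interior
of $\Omega$, \eqref{F-2.4} and (a) give
$$
\log\Delta_k(f_s(M(\bB)))\ge\mu\bigl(\log\Delta_k(f_s(B_1)),\dots,\log\Delta_k(f_s(B_m))\bigr),
$$
where $\Delta_k=\det^{1/k}$ in this size. Integrating over $s$, and using \eqref{F-2.3} and the
convexity of $\mu$, we get
$$
\Delta_k(f(M(\bB)))\ge M\bigl(\Delta_k(f(B_1)),\dots,\Delta_k(f(B_m))\bigr).
$$
Take for $\bB$ the tuple $\bA'$ of Lemma \ref{L-3.3}. By \eqref{F-3.1} and \eqref{F-3.2}, the same
inequality holds with $\bA$ in place of $\bB$, for every $k\le n$. Lemma \ref{L-4.3} now gives
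(b).
\end{proof}

\begin{example}\label{E-5.2}
Equality holds in \eqref{F-5.1} whenever $\det M(\bA)=\prod_i(\det A_i)^{w_i}$ for a fixed
probability vector $w$. This covers the weighted Karcher means and the Ando--Li--Mathias mean.
Condition (a) is preserved by averaging means, since $\det^{1/n}$ is concave. It is also
preserved by composing means, by monotonicity. Averages of Karcher means are the geodesic means
of \cite[Theorem 5.5]{BH}. Further means satisfying \eqref{F-5.1}, obtained by deformation, are
given in \cite[Proposition 7.9]{HL}.
\end{example}

Fix a positive probability vector $w$ and $0<t\le1$. The Lim--P\'alfia power mean $P_t(\bA)$ is
the unique $X\in\bP_n$ with
$$
\sum_{i=1}^mw_i(X^{-1/2}A_iX^{-1/2})^t=I.
$$
It is an operator mean and satisfies \eqref{F-5.1}; see \cite{LP}. For these means the finer
results of Sections 2 and 3 remain true. The case $f(x)=x$ of the second inequality below is
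Tomamichel's theorem \cite[Theorem 5.1]{To}.

\begin{theorem}\label{T-5.3}
If $f$ is doubly concave on $\Omega$ and $\bA\in\bM_n\{\Omega\}^m$, then
$$
\det f(P_t(\bA))\ge\det P_t(f(\bA)),\qquad
f(P_t(\bA))\wl\Bigl(\sum_{i=1}^mw_i\bigl(f(A_i)^\dn\bigr)^t\Bigr)^{1/t}.
$$
\end{theorem}

\begin{proof}
We verify the two assumptions of \eqref{F-3.3}; the first also allows us to apply Theorem
\ref{T-2.2}. For $W\in\bP_n$ and $\bA\in\bP_n^m$ put
$$
T_t(W;\bA):=\sum_iw_i\sum_je^{t\ell_j(W,A_i)}=\sum_iw_i\Tr(W^{-1/2}A_iW^{-1/2})^t.
$$
Then $T_t(P_t(\bA);\bA)=n$. We claim that, for every $W$,
\begin{equation}\label{F-5.2}
T_t(W;\bA)\ge n\Bigl(\frac{\det P_t(\bA)}{\det W}\Bigr)^{t/n}.
\end{equation}
Both sides are invariant under a simultaneous congruence, so let $P_t(\bA)=I$, that is,
$\sum w_iA_i^t=I$. By \eqref{F-1.4} with $p=1/t$ and the arithmetic-geometric mean inequality,
$$
T_t(W;\bA)\ge\sum_iw_i\Tr W^{-t}A_i^t=\Tr W^{-t}\ge n(\det W)^{-t/n}.
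$$
This proves \eqref{F-5.2}.

Let $X=P_t(\bA)$ and $Y=P_t(\bB)$. By \eqref{F-1.5},
$$
T_t(X\#Y;\bA\#\bB)\le\tfrac12\bigl(T_t(X;\bA)+T_t(Y;\bB)\bigr)=n.
$$
So \eqref{F-5.2} gives $\det P_t(\bA\#\bB)\le\det(X\#Y)$, and $P_t$ is det-convex. Next,
\eqref{F-1.3} gives $T_t(X^\dn;\bA^\dn)\le T_t(X;\bA)=n$. So \eqref{F-5.2} gives
$\det P_t(\bA^\dn)\le\det X$, which is the bound in \cite[Proposition 3.3]{To}.
\end{proof}

\begin{remark}
The majorization \eqref{F-3.3} does not hold for all the means of Theorem \ref{T-5.1}. The geodesic
mean $M(\bA)=(A_1+A_2\#A_3)/2$ is a counterexample. For $\bA=(I,\diag(4,1),\diag(1,4))$ we have
$\det M(\bA)=9/4$, whereas $\det M(\bA^\dn)=5/2$.
\end{remark}

\section{Ando--Hiai type majorizations}

When $f$ is a power, the right side of Theorem \ref{T-3.1} can be replaced by the mean
$f(A)\s f(B)$ itself. The usual proof for $\#_\alpha$ goes through antisymmetric tensor powers,
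which do not commute with other means. We use a truncation instead.

For $p\ge1$ let $\sigma^{[p]}$ be the mean with representing function $h(x^{1/p})^p$. This function
is operator monotone, because $0\le\arg h(z)\le\arg z$ in the upper half-plane. These means appear
in \cite{HSW1,HSW2}, where the case $k=1$ of \eqref{F-6.1} is proved.

\begin{theorem}\label{T-6.1}
Let $\sigma$ be geometrically convex, $A,B\in\bP_n$ and $p\ge1$. Then
$A^p\s B^p\ge A^p\,\sigma^{[p]}\,B^p$ and
\begin{equation}\label{F-6.1}
A^p\,\sigma^{[p]}\,B^p\wl(A\s B)^p.
\end{equation}
Hence $A^p\s B^p\wl(A\s B)^p$. Conversely, a Kubo--Ando mean is geometrically convex if
$\det(A^p\s B^p)\ge\det(A\s B)^p$ for all $A,B\in\bP_2$ and $1<p\le2$.
\end{theorem}

Wada \cite{W1} showed that the case $k=1$ of $A^p\s B^p\wl(A\s B)^p$ is equivalent to
$h(x^p)\ge h(x)^p$ for $p\ge1$. That condition is strictly weaker than geometric convexity
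\cite{W2}. So the full majorization holds for a strictly smaller class of means than its first
inequality does.

The power means satisfy an analogue of \eqref{F-6.1}; for $k=1$ compare \cite{LY,HSW1}.

\begin{theorem}\label{T-6.2}
For $\bA\in\bP_n^m$, $0<t\le1$ and $p\ge1$, we have $P_{t/p}(\bA^p)\wl P_t(\bA)^p$. In particular,
$$
P_t(\bA)\wl\Bigl(\sum_{i=1}^mw_iA_i^t\Bigr)^{1/t}.
$$
\end{theorem}

By Ky Fan's majorization, $(\sum w_iA_i^t)^{1/t}\wl P_t(\bA^\dn)$. Thus Theorem \ref{T-6.2} inserts a
middle term in Tomamichel's inequality.

Both theorems follow from one lemma. Its factorization is of the kind used in \cite{AH}, and its
truncation comes from the proof of Lidskii's theorem by Li and Mathias \cite{LM}.

\begin{lemma}\label{L-6.3}
Let $1\le p\le2$, and let $M,N$ be $m$-variable operator means such that, for all $\bA\in\bP_n^m$,
\begin{itemize}
\item[\rm(a)] $M(\bA)=I$ implies $N(\bA^p)=I$;
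\item[\rm(b)] $\det N(\bA^p)\ge\det M(\bA)^p$.
\end{itemize}
Then $N(\bA^p)\wl M(\bA)^p$ for all $\bA\in\bP_n^m$.
\end{lemma}

\begin{proof}
Put $r:=p-1$, $C:=M(\bA)$ and $\bRR:=C^{-1/2}\bA C^{-1/2}$, so that $M(\bRR)=I$. For $Z\in\bP_n$
define
$$
\Phi(Z):=N\Bigl(\bigl(R_i^{1/2}(R_i^{1/2}ZR_i^{1/2})^rR_i^{1/2}\bigr)_{i=1}^m\Bigr).
$$
Since $0\le r\le1$, the map $\Phi$ is monotone. By (a), $\Phi(\tau I)=\tau^rI$ for $\tau>0$. The
identity $(TT^*)^p=T(T^*T)^rT^*$ with $T=Z^{1/2}R_i^{1/2}$ gives
\begin{equation}\label{F-6.2}
Z^{1/2}\Phi(Z)Z^{1/2}=N\bigl((Z^{1/2}\bRR Z^{1/2})^p\bigr).
\end{equation}
As $M(Z^{1/2}\bRR Z^{1/2})=Z$, it follows from (b) that $\det\Phi(Z)\ge(\det Z)^r$.

Fix $k$, and take $\tau:=\lambda_k^\up(C)$ and $Z:=\min\{C,\tau\}$. Then $\Phi(Z)\le\Phi(C)$,
$\Phi(Z)\le\tau^rI$, and $\det Z=\delta_k(C)\tau^{n-k}$. Hence
$$
\delta_k(\Phi(C))\ge\delta_k(\Phi(Z))\ge\frac{\det\Phi(Z)}{\tau^{r(n-k)}}\ge\delta_k(C)^r.
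$$
Finally, \eqref{F-6.2} with $Z=C$ and the second relation in \eqref{F-1.3} give
$$
\delta_k(N(\bA^p))=\delta_k\bigl(C^{1/2}\Phi(C)C^{1/2}\bigr)\ge\delta_k(C)\,\delta_k(\Phi(C))
\ge\delta_k(C)^p.\qedhere
$$
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-6.1}.}\enspace
The mean $\sigma^{[p]}$ corresponds to the convex function $H_p(u):=pH(u/p)$. Since $H$ is convex
and $H(0)=0$, we have $H_p\le H$, which is the first assertion.

Let $1\le p\le2$. We apply Lemma \ref{L-6.3} to $M=\sigma$ and $N=\sigma^{[p]}$. If $A\s B=I$, then
$A^{-1}=h(A^{-1/2}BA^{-1/2})$. So $A$ commutes with $A^{-1/2}BA^{-1/2}$, hence with $B$, and
$A^p\,\sigma^{[p]}\,B^p=(A\s B)^p=I$. This is (a). By \eqref{F-1.4},
$$
\sum_jH_p(\ell_j(A^p,B^p))\ge\sum_jH_p(p\,\ell_j(A,B))=p\sum_jH(\ell_j(A,B)),
$$
which is (b) in view of \eqref{F-2.2}. This proves \eqref{F-6.1} for $p\le2$. The general case
follows by iteration, since $\sigma^{[p]}$ is geometrically convex and
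$(\sigma^{[p]})^{[q]}=\sigma^{[pq]}$.

For the converse, fix $u_1>u_2$ and $p=1+r\in(1,2]$. Put $X:=\diag(e^{u_1},e^{u_2})$,
$v:=(1,1)^T/\sqrt2$ and $v':=(1,-1)^T/\sqrt2$. For $0<\eps\le1$ let
$$
A:=vv^*+\eps\,v'v'^*,\qquad B:=A^{1/2}XA^{1/2}.
$$
Then $\ell(A,B)=(u_1,u_2)$. By \eqref{F-1.4}, $\ell(A^p,B^p)=(pu_1+y,\,pu_2-y)$, where
$y=y(\eps)\ge0$ is continuous and $y(1)=0$. From $A^{-r}\ge\eps^{-r}v'v'^*$ and $A\ge vv^*$ we get
$$
\Tr A^{-p}B^p=\Tr A^{-r}X^{1/2}(X^{1/2}AX^{1/2})^rX^{1/2}
\ge\eps^{-r}\langle v,Xv\rangle^{r-1}|\langle v',Xv\rangle|^2.
$$
The right side tends to infinity as $\eps\searrow0$, so $y$ takes every value in $[0,\infty)$. By
\eqref{F-2.2}, the hypothesis therefore gives
$$
H(pu_1+y)+H(pu_2-y)\ge p\bigl(H(u_1)+H(u_2)\bigr)\qquad\text{for all }y\ge0.
$$
Letting $p\searrow1$ and $u_1,u_2\to u$, we see that $H$ is midpoint convex, hence convex.\qed

\bigskip\noindent
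{\it Proof of Theorem \ref{T-6.2}.}\enspace
By iteration we may assume $p\le2$. Take $M=P_t$ and $N=P_{t/p}$ in Lemma \ref{L-6.3}. Condition
(a) holds because both of its equations mean $\sum w_iA_i^t=I$. For (b), let $W:=P_{t/p}(\bA^p)$.
By \eqref{F-1.4},
$$
T_t(W^{1/p};\bA)\le T_{t/p}(W;\bA^p)=n,
$$
and \eqref{F-5.2} yields $\det P_t(\bA)\le\det W^{1/p}$. The particular case is obtained from the
mean $P_1$, the tuple $\bA^t$ and the exponent $1/t$.\qed

\bigskip\noindent
{\it Proof of Theorem \ref{T-1.1}.}\enspace
Condition (i) implies (ii) by Theorem \ref{T-4.1}, and (iii)--(v) by Theorems \ref{T-3.1} and
\ref{T-3.2}. It implies (vi) by Theorem \ref{T-2.2} and Proposition \ref{P-2.3}, and (vii) by
Theorem \ref{T-6.1}. Conversely, (ii) implies (i) by Remark \ref{R-4.2}. Condition (iii) contains
(iv), and each of (iv), (v) implies (i) by Theorem \ref{T-3.2}. Finally, both (vii) and (vi), the
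latter applied to $f(t)=t^{1/p}$ and the pair $A^p,B^p$, give the determinantal hypothesis in
Theorem \ref{T-6.1}. So each of them implies (i).\qed

\section{Concluding remarks}

Theorem \ref{T-1.1} suggests a statement which would contain (iii), (vi) and (vii) together. Is it
true that
$$
f(A\s B)\wl f(A)\s f(B)
$$
for every geometrically convex mean and every doubly concave function? We have not proved this.
Theorem \ref{T-2.2} gives the inequality for $k=n$ and all $f$, and Theorem \ref{T-6.1} gives it for
all $k$ when $f(t)=t^q$, $0<q\le1$. The truncation in Lemma \ref{L-6.3} depends on the homogeneity
and the operator monotonicity of the power functions, and it does not apply as it stands to a
general $f$.

For three or more matrices, Theorem \ref{T-5.1} describes all the means satisfying the anti-norm
inequality. We have only a sufficient condition for the majorization \eqref{F-3.3}, and a
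characterization of the means satisfying it would be of interest.

\begin{thebibliography}{99}

\bibitem{An} T. Ando, Concavity of certain maps on positive definite matrices and applications to
Hadamard products, {\it Linear Algebra Appl.} {\bf 26} (1979), 203--241.

\bibitem{AH} T. Ando and F. Hiai, Log majorization and complementary Golden--Thompson type
inequalities, {\it Linear Algebra Appl.} {\bf 197/198} (1994), 113--131.

\bibitem{Ar} H. Araki, On an inequality of Lieb and Thirring, {\it Lett. Math. Phys.} {\bf 19}
(1990), 167--170.

\bibitem{Bh} R. Bhatia, {\it Matrix Analysis}, Springer, New York, 1997.

\bibitem{Bh2} R. Bhatia, On the exponential metric increasing property, {\it Linear Algebra Appl.}
{\bf 375} (2003), 211--220.

\bibitem{BH} J.-C. Bourin and F. Hiai, Jensen and Minkowski inequalities for operator means and
anti-norms, {\it Linear Algebra Appl.} {\bf 456} (2014), 22--53; arXiv:1106.2213.

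\bibitem{BL} J.-C. Bourin and E.-Y. Lee, Unitary orbits of Hermitian operators with convex or
concave functions, {\it Bull. London Math. Soc.} {\bf 44} (2012), 1085--1102.

\bibitem{Fi} M. Fiedler, Bounds for the determinant of the sum of Hermitian matrices, {\it Proc.
Amer. Math. Soc.} {\bf 30} (1971), 27--31.

\bibitem{HL} F. Hiai and Y. Lim, Operator means of probability measures, arXiv:1901.03858
(Section 7 is cited from the arXiv version).

\bibitem{HSW1} F. Hiai, Y. Seo and S. Wada, Ando--Hiai type inequalities for multivariate operator
means, arXiv:1804.01881.

\bibitem{HSW2} F. Hiai, Y. Seo and S. Wada, Ando--Hiai type inequalities for operator means and
operator perspectives, arXiv:1905.01929.

\bibitem{KA} F. Kubo and T. Ando, Means of positive linear operators, {\it Math. Ann.} {\bf 246}
(1980), 205--224.

\bibitem{LM} C.-K. Li and R. Mathias, The Lidskii--Mirsky--Wielandt theorem -- additive and
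multiplicative versions, {\it Numer. Math.} {\bf 81} (1999), 377--413.

\bibitem{LP} Y. Lim and M. P\'alfia, Matrix power means and the Karcher mean, {\it J. Funct. Anal.}
{\bf 262} (2012), 1498--1514.

\bibitem{LY} Y. Lim and T. Yamazaki, On some inequalities for the matrix power and Karcher means,
{\it Linear Algebra Appl.} {\bf 438} (2013), 1293--1304.

\bibitem{To} M. Tomamichel, Weak log-majorization for negative Lim--P\'alfia power means,
arXiv:2608.08850.

\bibitem{W1} S. Wada, Some ways of constructing Furuta-type inequalities, {\it Linear Algebra
Appl.} {\bf 457} (2014), 276--286.

\bibitem{W2} S. Wada, Geometric convexity of an operator mean, arXiv:1903.10785.

\bibitem{Zh} J. Zhou, From majorization to Horn and unitary-orbit inequalities, arXiv:2609.05854.

\end{thebibliography}

\end{document}
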